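\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Bounding Belyi Degrees with Forms of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill $\square$ \medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}

\maketitle

\begin{abstract}
We prove that a Galois stable set of $N$ algebraic numbers of height at most $H$ is sent into $\{0,1,\infty\}$ by a Belyi map of degree at most $(2H)^{(N!)^{o(1)}}$. In the best earlier bound, due to Khadjavi, the exponent exceeds $N!$. The proof uses small zeros of forms of odd degree to remove any fixed number of irrational branch points at a time. We also show that the exponent must grow at least quadratically in $N$.
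\end{abstract}

\section{Introduction}

A \emph{Belyi map} on a smooth projective curve $X$ over $\Qb$ is a nonconstant morphism $X\to\PP$ which is unramified outside $\{0,1,\infty\}$. The least degree of such a map is the \emph{Belyi degree} of $X$. Belyi \cite{Belyi1} showed that for every finite set $S\subset\PP(\Qb)$ there is a Belyi map $\beta$ on $\PP$ with
\begin{equation}\label{eqn belyi}
\beta(S)\subset\{0,1,\infty\}.
\end{equation}
If $S$ contains the branch points of a nonconstant map $\pi:X\to\PP$, then $\beta\circ\pi$ is a Belyi map on $X$. Our subject is how small the degree of $\beta$ can be made. This degree enters the quantitative uses of Belyi's theorem, such as the deduction of the Mordell conjecture from the $abc$ conjecture \cite{Elkies} and the bounds for Arakelov invariants in \cite{Javanpeykar}.

Call a finite subset of $\PP(\Qb)$ \emph{stable} if it is preserved by $\operatorname{Gal}(\Qb/\Q)$. We write $D(N,H)$ for the least integer such that every stable set of at most $N$ points, all of absolute multiplicative height at most $H$, satisfies (\ref{eqn belyi}) for some Belyi map of degree at most $D(N,H)$. For fixed $N$ this number is known to be bounded by a power of $2H$, so the quantity to be determined is the exponent
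\[ b(N):=\limsup_{H\to\infty}\frac{\log D(N,H)}{\log H}. \]

Upper bounds were found by Khadjavi \cite{Khadjavi} and, independently, by Li\c{t}canu \cite{Litcanu}. The stronger one is Khadjavi's (see also \cite[Prop. 2.10]{JV}),
\begin{equation}\label{eqn khadjavi}
D(N,H)\leq (4NH)^{9N^3 2^{N-2}N!},
\end{equation}
and we know of no later improvement. The factorial is already present in Belyi's algorithm, before any heights are estimated. When $r$ irrational points are left, the algorithm spends a polynomial of degree $r$ to lower their number to $r-1$. The resulting bound $N!$, for the degree of a map which makes all the points rational, is also the one given in the recent account \cite{Djounvouna}. Lower bounds for Belyi degrees come from good reduction \cite{Beckmann}; see for example \cite{Zapponi}.

Here we show that no positive power of $N!$ is needed, either in the degree of that map or in the exponent of (\ref{eqn khadjavi}). We first apply a polynomial of bounded degree after which the first $k$ odd power sums of the irrational points vanish. A single map of degree at most $2r$ then removes $k+1$ of them. Making power sums vanish in this way is the classical method of Tschirnhaus, which Hermite and Joubert used for the first and third sums (see \cite{Kraft}). Over $\Q$ it is possible for any number of odd sums by Birch's theorem \cite{Birch}, and a theorem of Schmidt \cite{Schmidt} controls the heights. Our conclusion is
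\[ \frac{(N-4)^2}{18}\leq b(N)\leq (N!)^{o(1)}\qquad (N\to\infty). \]
This does not determine the order of $b(N)$. Also, we do not make the constants explicit, so the improvement on (\ref{eqn khadjavi}) is for large $N$, uniformly in $H$.

\section{The Estimates}

For a nonconstant $f\in\Q(x)$ let $\Br(f)\subset\PP(\Qb)$ be its set of critical values. For a finite set $\Sigma\subset\PP(\Qb)$ put
\[ f_*\Sigma:=f(\Sigma)\cup\Br(f). \]
Then $(g\circ f)_*\Sigma=g_*f_*\Sigma$, and $f_*\Sigma$ is stable if $\Sigma$ is. The point $\infty$ counts as rational.

Let $h$ be the absolute logarithmic height, with $h(\infty)=0$, and let $\eta(\Sigma)$ be the maximum of $1$ and the numbers $h(\alpha)$, $\alpha\in\Sigma$. For a nonzero $P\in\Z[x]$ let $|P|$ be the sum of the absolute values of its coefficients, and let $M(P)$ be its Mahler measure. We recall from \cite[\S1.6]{BG} that
\begin{equation}\label{eqn mahler}
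M(P)\leq |P|\leq 2^{\deg P}M(P),\qquad \sum_{P(\alpha)=0}h(\alpha)\leq\log M(P).
\end{equation}
Here roots are counted with multiplicity, and the last inequality is an equality if $P$ is primitive.

Suppose that $f=U/V$ has degree $d\geq1$, where $U,V\in\Z[x]$ have no common root and $|U|,|V|\leq e^{\ell}$. We then say that $f$ has \emph{size} at most $\ell$. The triangle inequality gives $h(f(\alpha))\leq d\,h(\alpha)+\ell$. Every finite critical point of $f$ is a root of the nonzero polynomial $U'V-UV'$, and $|U'V-UV'|\leq 2de^{2\ell}$. By (\ref{eqn mahler}) all critical points therefore have $h\leq 2\ell+\log 2d\leq 2\ell+d$. It follows that
\begin{equation}\label{eqn growth}
\eta(f_*\Sigma)\leq d\,\bigl(\eta(\Sigma)+3\ell+d\bigr).
\end{equation}

We need the following case of the main theorem of \cite{Schmidt}. For every $k\geq1$ there are an integer $m$ and a number $c_0\geq1$, depending only on $k$, with this property. If $F_1,F_3,\ldots,F_{2k-1}$ are real forms in $m$ variables, where $F_j$ has degree $j$ and coefficients of absolute value at most $G$, then for every $Y\geq1$ there is a nonzero $t\in\Z^m$ with $\max|t_i|\leq Y$ and $|F_j(t)|\leq c_0G/Y$ for all $j$. If the coefficients are integers and $G\geq1$, the choice $Y=2c_0G$ gives
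\begin{equation}\label{eqn schmidt}
F_1(t)=F_3(t)=\cdots=F_{2k-1}(t)=0,\qquad 0<\max|t_i|\leq 2c_0G.
\end{equation}
Forms which vanish identically are allowed, since they can be replaced by $t_1^j$.

\begin{theorem}\label{thm rational}
For every $\varepsilon>0$ there is a constant $C\geq1$ with the following property. If $S$ is a stable set of $N\geq1$ points, each of degree at most $n$ over $\Q$, then there is a nonconstant $f\in\Q(x)$ such that $f_*S\subset\PP(\Q)$ and
\[ \deg f\leq (Cn^\varepsilon)^N,\qquad \#f_*S\leq CN,\qquad \eta(f_*S)\leq (Cn^\varepsilon)^N\eta(S). \]
\end{theorem}

\begin{proof}
Fix an integer $k\geq3/\varepsilon$, and let $m$ and $c_0$ be as above. The constants $c_1,c_2,\ldots$ will be at least $1$ and will depend only on $k$. We build $f$ from maps of three types, called A, B and C. Each map is chosen to suit a stable subset of a finite set $\Sigma$, and we follow the heights of all the points of $\Sigma$.

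\medskip
\emph{Type A.} This is the algorithm of \cite{Belyi1}, which we only use for a bounded number of points. Let $Z\subset\Sigma$ be stable, with exactly $r>0$ irrational points. Let $P\in\Z[x]$ be a primitive polynomial of degree $r$ with these points as its roots. Then $P(Z)\subset\PP(\Q)$, while $\Br(P)$ consists of $\infty$ and at most $r-1$ other points. So $P_*Z$ has at most $r-1$ irrational points, and at most $\#Z+1$ points in all. By (\ref{eqn mahler}) the size of $P$ is at most $2r\eta(\Sigma)$, and then (\ref{eqn growth}) gives $\eta(P_*\Sigma)\leq 8r^2\eta(\Sigma)$.

We repeat this until no irrational point is left. If $Z$ has at most $q$ irrational points, we obtain a nonconstant $u\in\Q[x]$ with $u_*Z\subset\PP(\Q)$ and
\begin{equation}\label{eqn A}
\deg u\leq q!,\qquad \#u_*Z\leq\#Z+q,\qquad \eta(u_*\Sigma)\leq 8^q(q!)^2\eta(\Sigma).
\end{equation}
If $Z$ has no irrational points, we take $u=x$.

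\medskip
\emph{Type B.} Let $I\subset\Sigma$ be a stable set of $r\geq1$ finite points. We claim that there is a nonconstant $T\in\Z[x]$ of degree at most $m$ such that
\begin{equation}\label{eqn sums}
\sum_{\alpha\in I}T(\alpha)^j=0\qquad (j=1,3,\ldots,2k-1)
\end{equation}
and
\begin{equation}\label{eqn B}
\eta(T_*\Sigma)\leq c_1r\,\eta(\Sigma).
\end{equation}

Let $P\in\Z[x]$ be primitive of degree $r$ with set of roots $I$, and let $a$ be its leading coefficient. For odd $j<2k$ consider the form
\[ F_j(t_1,\ldots,t_m):=a^{jm}\sum_{\alpha\in I}\bigl(t_1\alpha+t_2\alpha^2+\cdots+t_m\alpha^m\bigr)^j. \]
Its coefficients are rational because $I$ is stable. They are algebraic integers because each $a\alpha$ is one. So they lie in $\Z$. For $\alpha\in I$ we have $|a|\max(1,|\alpha|)\leq M(P)\leq e^{r\eta(\Sigma)}$. Hence the coefficients have absolute value at most
\[ G:=r\,m^{2k}e^{2kmr\eta(\Sigma)}. \]
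Take $t$ as in (\ref{eqn schmidt}) and put $T:=t_1x+\cdots+t_mx^m$. This polynomial is nonconstant and satisfies (\ref{eqn sums}). Its size is at most $\log(2c_0mG)\leq c_2r\eta(\Sigma)$, so (\ref{eqn B}) follows from (\ref{eqn growth}).

\medskip
\emph{Type C.} Keep $I$ and $T$, and suppose that $r\geq2k+2$. We claim that there is a nonconstant $g\in\Q(y)$, of degree at most $2r$ and size at most $4r\eta(T_*\Sigma)$, such that
\begin{equation}\label{eqn C}
\#\bigl(g_*(T(I))\setminus\{0,1,\infty\}\bigr)\leq r-k-1.
\end{equation}

Put $W(y):=\prod_{\alpha\in I}(y-T(\alpha))\in\Q[y]$, and let $E$ be the greatest common divisor of $W(y)$ and $W(-y)$. Let $Q\in\Z[y]$ be a primitive polynomial proportional to $W/E$, and let $s:=\deg Q$. If $\mu(\gamma)$ is the multiplicity of $\gamma$ as a root of $W$, then its multiplicity as a root of $E$ is $\min(\mu(\gamma),\mu(-\gamma))$. This has two consequences. First, $Q(y)$ and $Q(-y)$ have no common root, and in particular $Q(0)\neq0$. Second, the roots of $E$, counted with multiplicity, are symmetric under $\gamma\mapsto-\gamma$. Their odd power sums thus vanish. So if $p_j$ is the $j$-th power sum of the roots of $Q$, then (\ref{eqn sums}) gives
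\[ p_1=p_3=\cdots=p_{2k-1}=0. \]

If $s=0$ we take $g:=y^2$. The nonzero points of $T(I)$ form at most $r/2$ pairs $\pm\gamma$. Since $r/2\leq r-k-1$, this proves (\ref{eqn C}).

Now let $s>0$. Put $Q^*(y):=(-1)^sQ(-y)$, and define
\[ R:=\frac{Q}{Q^*},\qquad g:=\frac{(R+1)^2}{4R}=\frac{(Q+Q^*)^2}{4QQ^*}. \]
Then $R$ has degree $s$ and satisfies $R(-y)=1/R(y)$. So $g$ is an even function of degree $2s\leq 2r$. By (\ref{eqn mahler}), and because $r\geq4$, the size of $g$ is at most
\[ \log(4|Q|^2)\leq \log4+2r\bigl(\eta(T_*\Sigma)+\log2\bigr)\leq 4r\eta(T_*\Sigma). \]
The map $w\mapsto(w+1)^2/(4w)$ has critical values $0$ and $1$. Therefore $g_*(T(I))$ consists of $0$, $1$ and the values of $g$ at three kinds of points: the roots of $Q$, the roots of $E$ and the critical points of $R$. We count these values.

Since $R(\infty)=1$ and $R(0)=(-1)^s$, both $g(\infty)$ and $g(0)$ lie in $\{0,1\}$. The roots of $Q$ are sent to $\infty$. The nonzero roots of $E$ give at most $(r-s)/2$ values, because $g$ is even. For the critical points we expand at infinity:
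\[ \log R(y)=-2\sum_{j\ \mathrm{odd}}\frac{p_j}{j\,y^j}=O\bigl(y^{-2k-1}\bigr). \]
So $R$ has ramification index at least $2k+1$ at $\infty$. By the Riemann--Hurwitz formula it has at most $2s-2-2k$ finite critical points. Those different from $0$ come in pairs $\pm\gamma$, since $R(-y)=1/R(y)$. They therefore give at most $s-k-1$ values of $g$. In total there are at most
\[ \frac{r-s}{2}+s-k-1\leq r-k-1 \]
values outside $\{0,1,\infty\}$, which proves (\ref{eqn C}).

In both cases (\ref{eqn growth}) yields
\begin{equation}\label{eqn C height}
\eta(g_*T_*\Sigma)\leq 30r^2\eta(T_*\Sigma).
\end{equation}

\medskip
We now combine the three types. Let $\Omega\subset\Sigma$ be stable, let $I$ be its set of irrational points, and suppose that $r:=\#I\geq2k+2$. Choose $T$ and $g$ for $I$ as above. The set $Z:=g(\Br(T))$ is stable, is contained in $g_*T_*\Sigma$, and has at most $m$ points. Let $u$ be the map of type A for $Z$, with $q=m$. We call $\varphi:=u\circ g\circ T$ a \emph{round}. We have
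\[ \varphi_*\Omega=\varphi(\Omega\setminus I)\ \cup\ u\bigl(g_*(T(I))\bigr)\ \cup\ u_*Z. \]
The first and third sets on the right consist of rational points. By (\ref{eqn C}) the second has at most $r-k+2$ points, of which at most $r-k-1$ are irrational. So a round lowers the number of irrational points by at least $k+1$. By (\ref{eqn A}), (\ref{eqn B}) and (\ref{eqn C height}) it also satisfies
\begin{equation}\label{eqn round}
\deg\varphi\leq c_3r,\qquad \#\varphi_*\Omega\leq\#\Omega+c_3,\qquad \eta(\varphi_*\Sigma)\leq c_3r^3\eta(\Sigma).
\end{equation}
The essential point is that the powers of $r$ in (\ref{eqn round}) do not depend on $k$.

Next let $\Omega\subset\Sigma$ be any stable set of at most $\nu$ points, where $\nu\geq1$. We perform rounds, replacing $(\Omega,\Sigma)$ by $(\varphi_*\Omega,\varphi_*\Sigma)$ each time, as long as at least $2k+2$ irrational points remain in $\Omega$. There are at most $\nu/k$ rounds, and $r\leq\nu$ in each of them. We finish with a map of type A with $q=2k+1$. By (\ref{eqn A}) and (\ref{eqn round}), and because $3/k\leq\varepsilon$, the composite $\psi$ satisfies $\psi_*\Omega\subset\PP(\Q)$ and
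\begin{equation}\label{eqn orbit}
\deg\psi\leq(c_4\nu^\varepsilon)^\nu,\qquad \#\psi_*\Omega\leq c_4\nu,\qquad \eta(\psi_*\Sigma)\leq(c_4\nu^\varepsilon)^\nu\eta(\Sigma).
\end{equation}

Finally, let $S_1,\ldots,S_l$ be the Galois orbits in $S$, and put $\nu_i:=\#S_i\leq n$. Start with $f_0:=x$. Given $f_{i-1}$, choose $\psi_i$ as in (\ref{eqn orbit}) for
\[ \Omega=f_{i-1}(S_i),\qquad \Sigma=(f_{i-1})_*S,\qquad \nu=\nu_i, \]
and put $f_i:=\psi_i\circ f_{i-1}$. By induction, $(f_i)_*S$ is the union of $f_i(S_{i+1}\cup\cdots\cup S_l)$ and at most $c_4(\nu_1+\cdots+\nu_i)$ rational points. Since $\nu_1+\cdots+\nu_l=N$, the map $f:=f_l$ has the required properties with $C=c_4$.
\end{proof}

Rational points are dealt with by the map from Belyi's second proof \cite{Belyi2}, which we recall in order to bound its degree. Let $\Lambda\subset\PP(\Q)$ be finite. After adding $0$ and $1$, it has $s$ finite points, where $2\leq s\leq\#\Lambda+2$. Multiplying them by the product of their denominators gives distinct integers $\lambda_1,\ldots,\lambda_s$ with $|\lambda_i|\leq e^{s\eta(\Lambda)}$. Put
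\[ \Delta:=\prod_{i<j}(\lambda_i-\lambda_j),\qquad e_i:=\frac{\Delta}{\prod_{j\neq i}(\lambda_i-\lambda_j)},\qquad B(x):=\prod_{i=1}^s(x-\lambda_i)^{e_i}. \]
The $e_i$ are nonzero integers, and partial fractions give $B'/B=\Delta/\prod_i(x-\lambda_i)$. So $\sum e_i=0$, $B(\infty)=1$, and $B$ has no critical points outside $\{\lambda_1,\ldots,\lambda_s,\infty\}$. Thus $B$, composed with the scaling, is a Belyi map over $\Q$ which sends $\Lambda$ into $\{0,1,\infty\}$. Its degree satisfies
\[ \log\deg B\leq\log(s|\Delta|)\leq\log s+\frac{s^2}{2}\bigl(\log2+s\eta(\Lambda)\bigr)\leq s^3\eta(\Lambda). \]

Take $\Lambda=f_*S$, with $f$ as in Theorem \ref{thm rational}, and compose with $f$. The resulting Belyi map $\beta$ satisfies (\ref{eqn belyi}) and
\[ \log\deg\beta\leq\bigl(1+(CN+2)^3\bigr)(Cn^\varepsilon)^N\eta(S). \]
If the points of $S$ have multiplicative height at most $H$, then $\eta(S)\leq2\log(2H)$. After enlarging $C$ we arrive at our main result.

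\begin{theorem}\label{thm upper}
For every $\varepsilon>0$ there is a constant $C\geq 1$ with the following property. Let $S$ be a stable set of $N\geq1$ points, each of degree at most $n$ and multiplicative height at most $H$. Then there is a Belyi map $\beta\in\Q(x)$ with $\beta(S)\subset\{0,1,\infty\}$ and
\[ \deg\beta\leq(2H)^{(Cn^\varepsilon)^N}. \]
\end{theorem}

For the lower bound we use good reduction of covers whose monodromy group has order prime to $p$ (\cite[Exp. XIII]{SGA}, \cite{Beckmann}), in the following form. Let $v$ be a place of $\Qb$ above a prime $p$, and let $\beta$ be a Belyi map on $\PP$ of degree less than $p$. Then, in a suitable coordinate on the source, the points of $\beta^{-1}\{0,1,\infty\}$ have distinct reductions at $v$. In particular, no cross-ratio of four of them reduces to $1$.

\begin{theorem}\label{thm lower}
Let $n\geq1$. For every sufficiently large prime $p$ we have
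\[ D\bigl(3n+2,\,p^{2/n^2}\bigr)\geq p. \]
Consequently $b(3n+2)\geq n^2/2$.
\end{theorem}

\begin{proof}
Fix a place $v$ above $p$. Let $d\in\{n,2n\}$ and put $Y:=\lfloor p^{1/(d+1)}\rfloor$. There are more than $p$ polynomials of degree at most $d$ with coefficients in $\{0,\ldots,Y\}$. So for each $\rho\in\mathbb{F}_p$, two of them take the same value at $\rho$. Their difference has content less than $p$. Hence it has a primitive irreducible factor $P$ with $P(\rho)=0$ in $\mathbb{F}_p$, and $M(P)\leq(d+1)Y$.

By (\ref{eqn mahler}), the number of primitive polynomials of degree at most $d/2$ which satisfy this bound is $O_d(Y^{d/2+1})=o(p)$. Each has at most $d$ roots in $\mathbb{F}_p$. So for all but $o(p)$ residues $\rho$ we have $\deg P>d/2$. Since $P$ is primitive, one of its roots $\alpha$ reduces to $\rho$ at $v$. For such $\rho$ and large $p$,
\[ \frac d2<[\Q(\alpha):\Q]\leq d,\qquad h(\alpha)\leq\frac2d\log\bigl((d+1)Y\bigr)\leq\frac{2\log p}{d^2}. \]

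Choose $\rho\neq0$ for which this holds with both $d=n$ and $d=2n$, and call the two numbers $\alpha$ and $\alpha'$. They are nonzero, and they are distinct because their degrees differ. Together with their conjugates and with $0$ and $\infty$, they form a stable set $S$ of at most $3n+2$ points of multiplicative height at most $p^{2/n^2}$. The number $\alpha/\alpha'$ is a cross-ratio of $0,\infty,\alpha,\alpha'$, and it reduces to $1$ at $v$. So every Belyi map satisfying (\ref{eqn belyi}) has degree at least $p$.
\end{proof}

In a stable set of at most $N$ points, every point has degree at most $N$. Since $N!\geq(N/e)^N$, we have $(CN^{\varepsilon/2})^N\leq(N!)^\varepsilon$ for large $N$. Applying Theorem \ref{thm upper} with $\varepsilon/2$, and Theorem \ref{thm lower} with $n=\lfloor(N-2)/3\rfloor$, gives the bounds announced in the introduction.

\begin{corollary}
For every $\varepsilon>0$ there is an $N_0$ such that, for all $N\geq N_0$ and $H\geq1$,
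\[ D(N,H)\leq(2H)^{(N!)^\varepsilon}\qquad\mbox{and}\qquad \frac{(N-4)^2}{18}\leq b(N)\leq(N!)^\varepsilon. \]
In particular, suppose that the branch points of a nonconstant map $\pi:X\to\PP$ over $\Qb$ lie in a stable set of $N\geq N_0$ points of multiplicative height at most $H$. Then the Belyi degree of $X$ is at most $(2H)^{(N!)^\varepsilon}\deg\pi$.
\end{corollary}

\end{document}
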